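\documentclass[11pt,a4paper]{amsart}
\usepackage[centering,margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sym}{sym}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dm}{\,\mathrm{d}^{\times}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\slzr}{\SL_2(\Z)\backslash\SL_2(\R)}
\newcommand{\e}{\varepsilon}
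\newcommand{\ph}{\varphi}

\begin{document}

\title[The Exact Rate of Quantum Unique Ergodicity for Rough Observables]{Subconvexity Implies the Exact Rate of Quantum Unique Ergodicity for Rough Observables on $\slzr$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Subconvex bounds for triple product $L$-functions are known to imply that microlocal lifts of Hecke--Maa\ss{} cusp forms equidistribute with a power saving against smooth observables. We show that these bounds imply an asymptotic formula. If $s>1/2$ is close enough to $1/2$, the largest error over the unit ball of the Sobolev space $H^s$ is asymptotic to an explicit constant times $\lambda^{1/4-s/2}$, where $\lambda$ is the eigenvalue. Under the generalized Lindel\"of hypothesis, the formula holds for $1/2<s<1$, which is the largest possible range. Unconditionally, it holds near $s=1/2$ for all but $O(\Lambda^{\e})$ forms of eigenvalue at most $\Lambda$, and quantum unique ergodicity holds on $H^s$ if and only if $s>1/2$. The main new input is an unconditional power saving for the microlocal lift at intermediate frequencies.
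\end{abstract}

\maketitle

\section{Introduction}

An equidistribution theorem raises two quantitative questions: which test functions are admissible, and how large the error can be. We study both for eigenfunctions of the Laplacian on the modular surface. We first recall the general setting and then turn to the arithmetic one.

\subsection{Quantum Ergodicity}

An $L^2$-normalized Laplacian eigenfunction $\ph_j$ on a compact Riemannian manifold $M$ determines a distribution $\omega_j$ on the cosphere bundle $S^*M$, its \emph{microlocal lift}. The number $\omega_j(a)$ is the expected value of the observable $a$ in the state $\ph_j$. When the geodesic flow is ergodic, $\omega_j$ tends to the Liouville measure along a subsequence of density one, by the theorem of Shnirelman, Zelditch, and Colin de Verdi\`ere. Rudnick and Sarnak \cite{RS94} conjectured that in negative curvature the entire sequence converges. This property is \emph{quantum unique ergodicity} (QUE).

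\subsection{Quantum Unique Ergodicity for the Modular Surface}

From now on, $M=\SL_2(\Z)\backslash\Hb$ and $X=S^*M=\slzr$, and $\omega$ is the invariant probability measure on $X$. Let $\ph_j$ be a real Hecke--Maa\ss{} cusp form of eigenvalue $\lambda_j=\frac14+r_j^2$ and of norm $1$ in $L^2(X,\omega)$. Its microlocal lift is the Wigner distribution \cite{Zel91}
\[\omega_j(a)\coloneqq\sum_{k\in\Z}\int_X a\,\Phi_0\ol{\Phi_k}\dd\omega,\]
where $\Phi_0=\ph_j$ and $\Phi_k$ is its normalized shift of weight $2k$; see \eqref{eqn:ladder}. Lindenstrauss \cite{Lin06} and Soundararajan \cite{Sou10} proved that $\omega_j\to\omega$. Recently, Huang \cite{Hua26}, Thorner \cite{Tho26}, and Zenz \cite{Zen26} independently obtained a logarithmic rate for the equidistribution of the mass of $\ph_j$ on $M$.

Power savings are tied to subconvexity by Watson's formula \cite{Wat08}. Bisain, Humphries, Mandelshtam, Walsh, and Wang \cite[Theorem 1.1]{BHMWW24} showed that subconvex bounds with saving $\delta$, normalized as in Theorem \ref{thm:main} below, give
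\[\omega_j(a)-\omega(a)\ll_a\lambda_j^{-\delta}\log\lambda_j\]
whenever $a$ is smooth, compactly supported, and $\mathrm{SO}(2)$-finite. Nelson \cite{Nel25} removed the last of these three conditions, assuming subconvexity with polynomial dependence on the twisting form. These results are upper bounds, and they concern smooth observables.

\subsection{Results}

Let $D\geq0$ be the Laplacian of the Sasaki metric on $X$, given in \eqref{eqn:D}. Let $H^s$ be the Sobolev space with norm $\|(1+D)^{s/2}a\|_{L^2}$, and put
\[\|\omega_j-\omega\|_{H^{-s}}\coloneqq\sup_{\|a\|_{H^s}\leq1}|\omega_j(a)-\omega(a)|.\]
The supremum may be taken over $\mathrm{SO}(2)$-finite $a$. When it is finite, $\omega_j$ extends continuously to all of $H^s$. Define
\[q(x,\alpha)\coloneqq2(1+x^2)-2\sqrt{1+x^2}\cos\alpha,\qquad C_s\coloneqq\frac1{2\pi}\int_{\R}\int_{-\pi}^{\pi}q(x,\alpha)^{-s}\dd\alpha\dd x.\]
Since $q(x,\alpha)\asymp x^2+\alpha^2$ on the domain of integration, $C_s$ is finite exactly when $\frac12<s<1$.

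\begin{theorem}
\label{thm:main}
Let $\FF$ be a set of Hecke--Maa\ss{} cusp forms. Let $0<\delta\leq\frac14$ and $A>0$, and suppose that
\begin{align}
\label{eqn:sub1}
L\left(\tfrac12,\ad\ph_j\otimes\psi\right)&\ll\lambda_j^{\frac12-2\delta}\lambda_\psi^A,\\
\label{eqn:sub2}
L\left(\tfrac12+it,\ad\ph_j\right)&\ll\lambda_j^{\frac14-\delta}(1+|t|)^A,\\
\label{eqn:sub3}
L\left(\tfrac12,\ad\ph_j\otimes f\right)&\ll\lambda_j^{\frac12-2\delta}\ell^{2A}
\end{align}
for all $\ph_j\in\FF$, all Hecke--Maa\ss{} cusp forms $\psi$ of eigenvalue $\lambda_\psi$, all $t\in\R$, and all holomorphic Hecke cusp forms $f$ of weight $2\ell$. Put $s_0\coloneqq\frac12+\frac{c\delta}{2A+3}$, where $c$ is the absolute constant of Theorem \ref{thm:middle}. Then for each $\frac12<s<s_0$, there exists $\eta>0$ such that
\begin{equation}
\label{eqn:main}
\|\omega_j-\omega\|_{H^{-s}}=\sqrt{C_s}\,\lambda_j^{\frac14-\frac s2}\left(1+O(\lambda_j^{-\eta})\right)
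\end{equation}
for $\ph_j\in\FF$. Moreover, the following statements hold.
\begin{enumerate}
\item If $s\geq A+\frac32$, then $\|\omega_j-\omega\|_{H^{-s}}\ll_\e\lambda_j^{-\delta+\e}$ for $\ph_j\in\FF$.
\item If $0<s\leq\frac12$ or $s\geq1$, then $\lambda_j^{s/2-1/4}\|\omega_j-\omega\|_{H^{-s}}\to\infty$ along $\FF$.
\item Under the generalized Lindel\"of hypothesis, \eqref{eqn:main} holds for all forms and all $\frac12<s<1$, and $\|\omega_j-\omega\|_{H^{-1}}\ll_\e\lambda_j^{-1/4+\e}$.
\end{enumerate}
\end{theorem}

In particular, subconvexity gives a power saving on $H^s$ for every $s>\frac12$, with no condition on the support. Such observables need not be bounded or continuous. The main term in \eqref{eqn:main} does not involve $\delta$, so near $s=\frac12$ any subconvex bound yields the same rate as the Lindel\"of hypothesis. By the uniform boundedness principle, no better rate can hold for every fixed $a\in H^s$.

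\begin{remark}
In \cite{BHMWW24}, the implied constant in \eqref{eqn:sub3} may depend arbitrarily on $f$, because an $\mathrm{SO}(2)$-finite observable involves only finitely many holomorphic forms. Like Nelson, we require polynomial dependence. We do not prove \eqref{eqn:sub1}--\eqref{eqn:sub3} for the set of all forms, so \eqref{eqn:main} is conditional for that set. The consequence of these bounds that we use is, however, necessary for \eqref{eqn:main}; see Remark \ref{rem:converse}.
\end{remark}

The next two theorems are unconditional. The second part of Theorem \ref{thm:uncond} uses Zhu's recent bound $\|\ph_j\|_4\ll1$ \cite{Zhu26}, which is needed nowhere else.

\begin{theorem}
\label{thm:uncond}
\leavevmode
\begin{enumerate}
\item For each $\e>0$, there exist $s_0>\frac12$ and a set $\FF$ on which \eqref{eqn:main} holds for $\frac12<s<s_0$, such that for every $\Lambda\geq1$ only $O_\e(\Lambda^\e)$ forms with $\lambda_j\leq\Lambda$ lie outside $\FF$.
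\item Let $s>0$. The functionals $\omega_j$ are continuous on $H^s$ and satisfy $\omega_j(a)\to\omega(a)$ for every $a\in H^s$ if and only if $s>\frac12$.
\end{enumerate}
\end{theorem}

Subconvexity with polynomial dependence on the twist controls $\omega_j$ only up to frequencies that are a small power of $r_j$, whereas the main term in \eqref{eqn:main} comes from frequencies of size $r_j$. The following estimate covers the gap. Let $P_T$ be the spectral projection of $D$ onto $[0,T^2]$.

\begin{theorem}
\label{thm:middle}
There is an absolute constant $0<c<1$ such that for every Hecke--Maa\ss{} cusp form $\ph_j$ and $1\leq T\leq r_j$,
\[\|P_T\omega_j\|_{L^2}^2\ll_\e r_j^\e\,T\left(T^{-c}+(T/r_j)^c\right).\]
\end{theorem}

The bound $r_j^\e T$ follows quickly from Ki's theorem on the $L^4$-norm \cite{Ki23}, but it is not enough for \eqref{eqn:main}. The closest result to Theorem \ref{thm:middle} that we know is \cite[Theorem 1.2]{Zhu26}. For a related mean square of shifted convolution sums, it saves a power of the logarithm of the shift, and it does not lose $r_j^\e$.

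\section{Proof Outline}

Write $r=r_j$. We decompose $\omega_j$ according to the frequency $T$ and treat three ranges.
\begin{itemize}
\item When $T$ is a small power of $r$, we use the Watson--Ichino formula and subconvexity, as in \cite{BHMWW24}. We sum the archimedean integrals over the weight by Bessel's inequality.
\item When $T$ is intermediate, we compare $\omega_j$ with densities $\mu$ obtained by smoothing $|F|^2$, where $F$ is a combination of shifted forms like those of Wolpert \cite{Wol01} and Lindenstrauss \cite{Lin01}. An average $\TT$ of Hecke operators satisfies $\mu^{1/2}\leq\TT\mu^{1/2}$, whence $\int\mu^{3/2}\ll\|\TT\mu\|_2$. This operator is small on all but a few cusp forms. Those forms, and the Eisenstein series, are handled by known subconvex bounds in degrees one and two. Interpolation with a bound for $\int\mu^4$ then saves a power in $\int\mu^2$.
\item When $T$ is close to $r$, the sum over weights produces a slowly varying function on $X$. The low frequency estimate allows us to replace this function by its mean, which leaves an explicit archimedean integral.
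\end{itemize}

Several ingredients of the second step have precedents. The joint use of $T_p$ and $T_{p^2}$ to prevent concentration goes back to Iwaniec and Sarnak \cite{IS95} and to Bourgain and Lindenstrauss \cite{BL03}. Counting exceptional forms by high powers and the large sieve follows Duke and Kowalski \cite{DK00}. The passage from $T$ to $r/T$ is a phase space counterpart of the spectral reciprocity used by Humphries and Khan \cite{HK22}.

Throughout, $\e>0$ is arbitrarily small and may change from line to line. Implied constants may depend on $\e$, on $s$, and on the constants in \eqref{eqn:sub1}--\eqref{eqn:sub3} when these bounds are assumed.

\section{Preliminaries}

\subsection{Differential Operators and the Heat Kernel}

Let $G$ be the identity component of $\mathrm{PGL}_2(\R)$. We write $g\in G$ as $n(x)a(y)k_\theta$, where
\[n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad a(y)=\begin{pmatrix}y&0\\0&1\end{pmatrix},\qquad k_\theta=\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix}.\]
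Norms and integrals on $X$ are taken with respect to $\omega$, and $\|\cdot\|=\|\cdot\|_2$. The raising operator is $R=e^{2i\theta}(iy\partial_x+y\partial_y-\frac i2\partial_\theta)$. The lowering operator $L$ is its complex conjugate, and $R^*=-L$. We set
\begin{equation}
\label{eqn:D}
D\coloneqq-\tfrac12(RL+LR)-\tfrac14\partial_\theta^2.
\end{equation}
Then $D$ commutes with $\partial_\theta$, and $\langle Df,f\rangle=\frac12\|Rf\|^2+\frac12\|Lf\|^2+\frac14\|\partial_\theta f\|^2$. Hence $D\geq k^2$ on functions of weight $2k$, and $\|P_TRf\|\ll T\|f\|$.

The operator $D$ is the Laplacian of a left-invariant metric on $G$. Let $|g|$ denote the distance from $g$ to the identity. We have that
\[(e^{-tD}f)(x)=\int_G h_t(g)f(xg)\dd g,\]
where the heat kernel $h_t$ is a probability density that is invariant under conjugation by each $k_\theta$. Since $G$ has bounded geometry, the Gaussian upper bound and the Harnack inequality of Li and Yau \cite{LY86} give, for $0<t\leq4$ and fixed $C$,
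\begin{gather}
\label{eqn:gauss}
\int_G h_t(g)e^{C|g|/\sqrt t}\dd g\ll_C1,\\
\label{eqn:harnack}
(e^{-tD}f)(x)\ll_C(e^{-2tD}f)(xg)\qquad\text{if $f\geq0$ and $|g|\leq C\sqrt t$.}
\end{gather}

\subsection{Shifted Hecke--Maa\ss{} Cusp Forms}

Let $\ph=\ph_j$ have Hecke eigenvalues $\lambda(n)$, and let $\pi$ be the representation of $G$ that it generates under right translation. This has an orthonormal basis $(\Phi_k)_{k\in\Z}$, where $\Phi_0=\ph$, the form $\Phi_k$ has weight $2k$, and
\begin{equation}
\label{eqn:ladder}
R\Phi_k=\left(\tfrac12+k+ir\right)\Phi_{k+1},\qquad L\Phi_k=\left(\tfrac12-k+ir\right)\Phi_{k-1}.
\end{equation}
Put $b_{m,d}\coloneqq\Phi_m\ol{\Phi_{m+d}}$, which has weight $-2d$. We identify $\omega_j$ with $\sum_d b_{0,d}$ and write
\[\EE(T)\coloneqq\|P_T\omega_j\|^2=\sum_{|d|\leq T}\|P_Tb_{0,d}\|^2.\]
The product rule gives
\begin{equation}
\label{eqn:rec}
\begin{split}
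Rb_{m,d}&=\left(\tfrac12+m+ir\right)(b_{m+1,d-1}-b_{m,d-1})+(1-d)b_{m,d-1},\\
Lb_{m,d}&=\left(\tfrac12-m+ir\right)(b_{m-1,d+1}-b_{m,d+1})+(1+d)b_{m,d+1}.
\end{split}
\end{equation}

The next lemma is proved in Appendix \ref{sec:legendre}. For a fixed representation, bounds of this kind, and the resulting Sobolev threshold $\frac12$, appear in work of Bernstein and Reznikov \cite{BR02}. We need uniformity in $r$.

\begin{lemma}
\label{lem:polar}
For $K\geq1$, there is a compactly supported, left $\mathrm{SO}(2)$-invariant probability measure $\nu_K$ on $G$, depending on $r$, such that every continuous linear functional $\mathfrak l$ on the smooth vectors of $\pi$ satisfies
\[\sum_{|k|\leq K}|\mathfrak l(\Phi_k)|^2\ll K\int_G|\mathfrak l(\pi(g)\Phi_0)|^2\dd\nu_K(g),\]
with an absolute implied constant.
\end{lemma}

Ki \cite[Theorem 1]{Ki23} proved that $\|\ph\|_4\ll r^\e$. Taking $\mathfrak l$ to be evaluation at a point and applying Minkowski's inequality, we obtain
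\begin{equation}
\label{eqn:square}
\Bigl\|\sum_{|k|\leq K}|\Phi_k|^2\Bigr\|\ll K\|\ph\|_4^2\ll Kr^\e.
\end{equation}
The Cauchy--Schwarz inequality then gives, for all $T\geq1$,
\begin{equation}
\label{eqn:trivial}
\EE(T)\leq\sum_{|d|\leq T}\|b_{0,d}\|^2\ll T\|\ph\|_4^4\ll Tr^\e.
\end{equation}

\subsection{Spectral Decomposition}

The orthogonal complement of the constants in $L^2(X)$ decomposes into representations $\sigma$ generated by Hecke--Maa\ss{} cusp forms, unitary Eisenstein series, and holomorphic Hecke cusp forms together with their conjugates; see \cite[Section 3]{BHMWW24}. In the first two cases, $t_\sigma$ denotes the spectral parameter. In the third, $t_\sigma\coloneqq\ell$, where $2\ell$ is the weight. We write $\Psi_{\sigma,d}$ for the normalized vector of weight $2d$, where $|d|\geq\ell$ in the holomorphic case.

The spectral measure $\mathrm{d}\sigma$ is counting measure on cusp forms and a constant multiple of $\mathrm{d}t_\sigma$ on Eisenstein series. Only those $\sigma$ with $|t_\sigma|\leq T$ occur in the range of $P_T$, and they have total measure $O(T^2)$. For a measurable set $\mathcal A$ of representations, $P_{T,\mathcal A}$ denotes $P_T$ composed with the projection onto $\mathcal A$. When $\mathcal A$ consists of all $\sigma$, we write $P_T^0$.

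\section{Relevant Tools for Computation}

\subsection{Fourier--Whittaker Expansions}

A smooth vector $F\in\pi$ has the expansion
\begin{equation}
\label{eqn:fourier}
F(g)=\rho\sum_{n\neq0}\frac{\lambda(|n|)}{\sqrt{|n|}}W_F(a(n)g),\qquad\int_{\R^\times}|W_F(a(y)g)|^2\dm y=\|F\|^2.
\end{equation}
Here $\mathrm{d}^\times y=\mathrm{d}y/|y|$, and $\rho^2\asymp L(1,\ad\ph)^{-1}\ll r^\e$ by \cite{HL94}. The functions $W_k(y)\coloneqq W_{\Phi_k}(a(y))$ are orthonormal on $\R^\times$.

\begin{lemma}
For $K\geq1$ and $Y>0$, we have that
\begin{align}
\label{eqn:Wsmall}
\sum_{|k|\leq K}\int_{|y|\leq Y}|W_k(y)|^2\dm y&\ll K\min(1,Y/r),\\
\label{eqn:Wlarge}
\int_{|y|\geq Y}|W_k(y)|^2\dm y&\ll(r^2+k^2)Y^{-2}.
\end{align}
\end{lemma}

\begin{proof}
We have that $|W_0(y)|^2=\frac4\pi\cosh(\pi r)|y|K_{ir}(2\pi|y|)^2$. The standard bound $\cosh(\pi r)K_{ir}(u)^2\ll1/r$ for $0<u\leq r/2$, together with $\|W_0\|=1$, gives $\int_{|y|\leq Y}|W_0|^2\dm y\ll Y/r$ for all $Y$. Now apply Lemma \ref{lem:polar} to the functional $F\mapsto W_F(a(y))$. Since $|W_{\Phi_0}(a(y)g)|=|W_0(y\Im(gi))|$, the left-hand side of \eqref{eqn:Wsmall} is
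\[\ll\frac{KY}r\int_G\Im(gi)\dd\nu_K(g).\]
The last integral is $1$ by the mean value property of the harmonic function $\Im z$. The bound $O(K)$ is trivial.

The generator of $n(x)$ acts on $W_k$ as multiplication by $2\pi iy$. Thus \eqref{eqn:ladder} gives $\int y^2|W_k|^2\dm y\ll r^2+k^2$, and \eqref{eqn:Wlarge} follows.
\end{proof}

\subsection{Bounds for \texorpdfstring{$L$}{L}-Functions}

For cuspidal and Eisenstein $\sigma$ respectively, set
\[\LL(\sigma)\coloneqq\frac{|L(\frac12,\sigma)L(\frac12,\ad\ph\otimes\sigma)|}{L(1,\ad\ph)^2L(1,\ad\sigma)},\qquad\LL(\sigma)\coloneqq\frac{|\zeta(\frac12+it_\sigma)L(\frac12+it_\sigma,\ad\ph)|^2}{L(1,\ad\ph)^2|\zeta(1+2it_\sigma)|^2}.\]
The denominators are $\gg(r(1+|t_\sigma|))^{-\e}$. Let $\MM(T)\coloneqq\int_{|t_\sigma|\leq T}\LL(\sigma)\dd\sigma$. We use the Weyl bounds $\zeta(\frac12+it)\ll(1+|t|)^{1/6+\e}$ and $L(\frac12,\sigma)\ll t_\sigma^{1/3+\e}$. The latter is due to Ivi\'c for Maa\ss{} forms and to Peng for holomorphic forms; see \cite{JM05}. The hypotheses \eqref{eqn:sub1}--\eqref{eqn:sub3} therefore imply that
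\begin{equation}
\label{eqn:hyp}
\MM(T)\ll r^{1-4\delta+\e}T^{2A+3}\qquad(1\leq T\leq r),
\end{equation}
while the generalized Lindel\"of hypothesis gives $\MM(T)\ll r^\e T^2$ in the same range.

Unconditionally, for $1\leq T\leq r$ we have that
\begin{equation}
\label{eqn:fivesixths}
\max_{\substack{\sigma\text{ cuspidal}\\t_\sigma\leq T}}\LL(\sigma)+\int_{\substack{\sigma\text{ Eisenstein}\\|t_\sigma|\leq T}}\LL(\sigma)\dd\sigma\ll r^{1+\e}T^{\frac56}.
\end{equation}
For the first term, combine the Weyl bound with the convexity bound $L(\frac12,\ad\ph\otimes\sigma)\ll r^{1+\e}T^{1/2}$. For the second, note that $L(\frac12+it,\ad\ph)$ has conductor $O(r^2T)$, and that its coefficients are $O(r^\e)$ in mean square by \cite[Theorem 2]{Li10}. The approximate functional equation and the mean value theorem for Dirichlet polynomials \cite[Theorems 5.3 and 9.1]{IK04} show that its second moment over $|t|\leq T$ is $O(r^\e(T+rT^{1/2}))$. We then multiply by the Weyl bound for $|\zeta|^2$.

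\subsection{Bounds for Hecke Eigenvalues}

We shall need the estimate
\begin{equation}
\label{eqn:eighth}
\sum_{n=1}^\infty\frac{\lambda(n)^8}{n^{1+\e}}\ll r^\e.
\end{equation}
To see this, let $\alpha_p$ be a Satake parameter of $\ph$ with $|\alpha_p|\geq1$. By \cite{Kim03}, $\sym^4\ph$ is automorphic and $|\alpha_p|\leq p^{7/64}$. The Euler factor at $p$ in \eqref{eqn:eighth} is thus $1+O(|\alpha_p|^8p^{-1-\e})$, and $|\alpha_p|^8\ll1+\lambda(p^4)^2$. The series is therefore at most a fixed power of $\zeta(1+\e)L(1+\e,\sym^4\ph\otimes\sym^4\ph)$, which is $r^{o(1)}$ by \cite[Theorem 2]{Li10}.

We also use the large sieve of Thorner and Zaman \cite[Theorem 1.1]{TZ21} in the following weak form. There is an absolute constant $B$ such that for $n\in\{2,3\}$ and $N\geq C^B$,
\begin{equation}
\label{eqn:sieve}
\sum_\Pi\Bigl|\sum_{m\leq N}z_m\lambda_\Pi(m)\Bigr|^2\ll N^{1+\e}\sum_{m\leq N}|z_m|^2.
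\end{equation}
Here $\Pi$ runs over the cuspidal representations of $\mathrm{PGL}_n$ of level one and analytic conductor at most $C$. The map $\sigma\mapsto\ad\sigma$ sends cusp forms of level one injectively to such representations of $\mathrm{PGL}_3$, by work of Gelbart--Jacquet and Ramakrishnan; see \cite{DK00} and its appendix.

\begin{lemma}
\label{lem:large}
There is an absolute constant $0<\beta\leq\frac14$ such that for $Q\geq1$, all but $O(Q)$ cuspidal $\sigma$ with $t_\sigma\leq Q^{48}$ satisfy
\[\Bigl|\sum_{Q<p\leq2Q}\lambda_\sigma(p)\Bigr|\leq Q^{1-\beta}\quad\text{and}\quad\Bigl|\sum_{Q<p\leq2Q}\lambda_\sigma(p^2)\Bigr|\leq Q^{1-\beta}.\]
\end{lemma}

\begin{proof}
We may assume that $Q$ is large. Let $\Pi$ be $\sigma$ or $\ad\sigma$, so that its conductor is $O(Q^{96})$. Fix an absolute integer $k\geq1$ for which \eqref{eqn:sieve} applies with $N=(2Q)^k$, and put $\beta=1/(4k)$.

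Write $S_i=\sum_{Q<p\leq2Q}\lambda_\Pi(p)^i$, and suppose that $|S_1|>Q^{1-\beta}\geq Q^{3/4}$. Since $|\lambda_\Pi(p)|\leq3p^{7/32}$, we have that $S_2\ll Q^{23/16}=o(S_1^2)$. Hence $|S_i|\leq S_2^{i/2}=o(|S_1|^i)$ for $2\leq i\leq k$. By Newton's identities, the sum of $\lambda_\Pi(m)$ over products $m$ of $k$ distinct primes in $(Q,2Q]$ equals $(1+o(1))S_1^k/k!$. It is therefore $\gg Q^{k-1/4}$ in absolute value. By \eqref{eqn:sieve}, this happens for $O(Q^{1/2+\e})$ representations $\Pi$.
\end{proof}

\section{Low Frequency Computation}

We recall the Watson--Ichino formula \cite{Ich08,Wat08}, with the archimedean factor written as a Rankin--Selberg integral by \cite[Lemma 3.4.2]{MV10}. For Eisenstein series, the same formula follows by unfolding; compare \cite[Lemmata 6.1 and 7.1]{BHMWW24}. It states that
\begin{equation}
\label{eqn:WI}
\Bigl|\int_X b_{m,d}\Psi_{\sigma,d}\dd\omega\Bigr|^2\asymp\LL(\sigma)\Bigl|\int_{\R^\times}W_m(y)V_d(y)\chi(y)|y|^{-\frac12}\dm y\Bigr|^2,
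\end{equation}
with absolute implied constants. Here $\chi$ is a unitary character independent of $m$ and $d$, and $V_d$ is as follows.
\begin{itemize}
\item If $\sigma$ is Maa\ss{} or Eisenstein, we place $\sigma$ in the induced model. Then $V_d=\ol{W_{m+d}}$.
\item If $\sigma$ is holomorphic of weight $2\ell$, we place $\ol{\Phi_{m+d}}$ in the induced model. Then $V_d(y)$ is the normalized Whittaker function of $\Psi_{\sigma,d}$ at $a(-y)$. It is supported on the half-line $dy<0$, where
\[|V_d(y)|^2=u\cdot\frac{n!}{(n+2\ell-1)!}u^{2\ell-1}e^{-u}L_n^{(2\ell-1)}(u)^2,\qquad u=4\pi|y|,\quad n=|d|-\ell.\]
This is at most $u$, because the second factor is the squared modulus of a matrix coefficient of the Heisenberg group between two normalized Hermite functions \cite[Section 1.9]{Fol89}.
\end{itemize}
In both cases, the functions $V_d$ are orthonormal as $d$ varies with $m$ fixed.

\begin{lemma}
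\label{lem:bessel}
For $1\leq K,T\leq r^2$ and any measurable set $\mathcal A$ of representations, we have that
\[\sum_{|m|\leq K}\sum_{d\in\Z}\|P_{T,\mathcal A}b_{m,d}\|^2\ll\frac{K\log r}r\int_{\substack{\sigma\in\mathcal A\\|t_\sigma|\leq T}}\LL(\sigma)\dd\sigma.\]
\end{lemma}

\begin{proof}
It suffices to sum the last factor of \eqref{eqn:WI} over $|m|\leq K$ and $|d|\leq T$ for each $\sigma$. Split the integral at $|y|=Y\coloneqq r^{-4}$. By Bessel's inequality in $d$, followed by \eqref{eqn:Wsmall} on dyadic intervals, the range $|y|>Y$ contributes
\[\ll\sum_{|m|\leq K}\int_{|y|>Y}|W_m(y)|^2|y|^{-1}\dm y\ll\frac{K\log r}r.\]
In both of the cases above, $\int_{|y|\leq Y'}|V_d|^2\dm y\ll(K+T)Y'$ for all $Y'>0$. By the Cauchy--Schwarz inequality, the range $|y|\leq Y$ therefore contributes
\[\ll\sum_{m,d}\int_{|y|\leq Y}\frac{|W_m(y)|^2}{|y|^{1/2}}\dm y\int_{|y|\leq Y}\frac{|V_d(y)|^2}{|y|^{1/2}}\dm y\ll\frac Kr\,T(K+T)Y\ll\frac Kr.\qedhere\]
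\end{proof}

In particular, for $1\leq T\leq r$,
\begin{equation}
\label{eqn:low}
\EE(T)-1=\|P_T^0\omega_j\|^2\ll r^{-1+\e}\MM(T).
\end{equation}

\section{Intermediate Frequency Computation}

No subconvexity hypothesis is used in this section. We call $F\in\pi$ \emph{flat} if
\[F=\sum_{|k|\leq K}c_k\Phi_k\quad\text{with}\quad|c_k|\leq K^{-\frac12}\]
for some $1\leq K\leq r^2$. Then $\|F\|^2\leq3$.

\subsection{Smoothed Densities}

\begin{lemma}
\label{lem:L4}
If $F$ is flat and $1\leq T\leq r^{1/2}$, then $\mu\coloneqq e^{-D/T^2}|F|^2$ satisfies $\int_X\mu^4\dd\omega\ll r^\e T^3$.
\end{lemma}

\begin{proof}
For $i\in\{1,2\}$, let $\WW_i\coloneqq e^{-2^iD/T^2}|W_F|^2$, and let $\WW_i^*(u)$ be the mean of $\WW_i(a(u)k_\theta)$ over $\theta$. Then $\int_{\R^\times}\WW_i(a(u)k_\theta)\dm u\leq3$ for each $\theta$, and
\[\WW_i^*(u)=\sum_k|c_k|^2\int_G h_{2^i/T^2}(g)\,|W_k(u\Im(gi))|^2\dd g.\]
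By \eqref{eqn:gauss}, \eqref{eqn:Wsmall}, and \eqref{eqn:Wlarge}, it follows that
\begin{equation}
\label{eqn:Wstar}
\int_{|u|\leq Y}\WW_i^*(u)\dm u\ll\frac Yr,\qquad\int_{|u|\geq Y}\WW_i^*(u)\dm u\ll\min\Bigl(1,\frac{r^4}{Y^2}\Bigr).
\end{equation}

Fix $y\geq\frac12$ and $\theta$. By \eqref{eqn:fourier} and Parseval's identity,
\[N(y,\theta)\coloneqq\int_0^1(e^{-2D/T^2}|F|^2)(n(x)a(y)k_\theta)\dd x=\rho^2\sum_{n\neq0}\frac{\lambda(|n|)^2}{|n|}\WW_1(a(ny)k_\theta).\]
Changing $x$ by at most $y/T$ moves $n(x)a(y)k_\theta$ by a distance $O(1/T)$. Thus \eqref{eqn:harnack} gives $\mu(n(x)a(y)k_\theta)\ll(1+T/y)N(y,\theta)$ for all $x$, and it also gives $\int_0^1\mu\dd x\ll N(y,\theta)$. By H\"older's inequality,
\begin{equation}
\label{eqn:holder}
\int_0^1\mu(n(x)a(y)k_\theta)^4\dd x\ll r^\e\Bigl(1+\frac Ty\Bigr)^3\Sigma^3\sum_{n\neq0}\frac{\lambda(|n|)^8}{|n|}\WW_1(a(ny)k_\theta),
\end{equation}
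where $\Sigma\coloneqq\sum_{n\neq0}|n|^{-1}\WW_1(a(ny)k_\theta)$.

We claim that $\Sigma\ll\min(T,y\log r)$. The intervals $I_n\coloneqq ny\,[1,1+1/\max(T,|n|))$ are disjoint, and \eqref{eqn:harnack} gives
\[\WW_1(a(ny)k_\theta)\ll\max(T,|n|)\int_{I_n}\WW_2(a(u)k_\theta)\dm u.\]
Hence $\Sigma\ll T$, and the terms with $|n|\geq T$ contribute $O(1)$. For $|n|<T$, we also average over a $\theta$-interval of length $1/T$, which gives $\WW_1(a(ny)k_\theta)\ll T^2\int_{I_n}\WW_2^*\dm u$. By \eqref{eqn:Wstar}, these terms contribute
\[\ll T^2y\int_{y\leq|u|\leq2Ty}\WW_2^*(u)|u|^{-1}\dm u\ll\frac{T^2y\log r}r\leq y\log r.\]
This proves the claim, so $(1+T/y)\Sigma\ll T\log r$.

We now integrate \eqref{eqn:holder} against $y^{-2}\dd y\dd\theta$ over $y\geq\frac12$, a region that covers $X$. By \eqref{eqn:Wstar} and \eqref{eqn:eighth},
\[\int_X\mu^4\dd\omega\ll r^\e T^3\sum_{n=1}^\infty\frac{\lambda(n)^8}n\min\Bigl(1,\frac{r^4}{n^2}\Bigr)\ll r^\e T^3.\qedhere\]
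\end{proof}

Since $\int\mu\leq3$, H\"older's inequality gives $\|\mu\|^2\ll r^\e T$. We improve this by a power of $T$.

\begin{theorem}
\label{thm:flat}
Let $c_0\coloneqq\beta/30$. If $F,F'$ are flat and $1\leq T\leq r^{1/2}$, then
\[\|P_T(F\ol{F'})\|^2\ll r^\e T^{1-c_0}.\]
\end{theorem}

\begin{proof}
We have that $\|P_Tf\|\leq e\|e^{-D/T^2}f\|$ and $2|F\ol{F'}|\leq|F|^2+|F'|^2$. As $h_t\geq0$, it suffices to bound $\|\mu\|^2$, with $\mu$ as in Lemma \ref{lem:L4}. In view of the bound $\|\mu\|^2\ll r^\e T$, we may assume that $T\geq r^\e$.

Put $Q=T^{1/24}$, and let $\TT$ be the average of $T_p+T_{p^2}$ over the primes $Q<p\leq2Q$, where
\[(T_nf)(g)=\frac1{\sqrt n}\sum_{ad=n}\sum_{b=1}^d f\left(\begin{pmatrix}a&b\\0&d\end{pmatrix}g\right).\]
The operator $\TT$ is self-adjoint and has norm $O(Q)$. The value $\mu(x)^{1/2}$ is the norm of $g\mapsto F(xg)$ in $L^2(h_{1/T^2}\dd g)$. Since $T_nF=\lambda(n)F$, Minkowski's inequality gives $|\lambda(n)|\mu^{1/2}\leq T_n\mu^{1/2}$. The relation $\lambda(p)^2-\lambda(p^2)=1$ implies that $|\lambda(p)|+|\lambda(p^2)|\geq1$. Hence $\mu^{1/2}\leq\TT\mu^{1/2}$, and so
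\begin{equation}
\label{eqn:threehalves}
\int_X\mu^{\frac32}\dd\omega\leq\langle\TT\mu^{\frac12},\mu\rangle=\langle\mu^{\frac12},\TT\mu\rangle\leq\sqrt3\,\|\TT\mu\|.
\end{equation}

We expand $\|\TT\mu\|^2$ spectrally. Let $T_1\coloneqq Tr^\e\leq\min(T^2,r)$. The spectrum of $D$ above $T_1^2$ contributes $O(1)$, because of the factor $e^{-D/T^2}$ and the bound $\||F|^2\|\ll r^3$ from \eqref{eqn:square}. The constants contribute $O(Q^2)$. The cusp forms that satisfy the bounds of Lemma \ref{lem:large} contribute
\[\ll r^\e Q^{-2\beta}\|\mu\|^2\ll r^\e T^{1-\frac\beta{12}}.\]
Let $\mathcal A$ consist of the remaining $O(Q)$ cusp forms and all Eisenstein series. The component of $|F|^2$ of weight $-2d$ is $\sum_m c_m\ol{c_{m+d}}\,b_{m,d}$. By the Cauchy--Schwarz inequality, Lemma \ref{lem:bessel}, and \eqref{eqn:fivesixths},
\[\|P_{T_1,\mathcal A}|F|^2\|^2\leq\frac3K\sum_{|m|\leq K}\sum_d\|P_{T_1,\mathcal A}b_{m,d}\|^2\ll r^\e QT^{\frac56}.\]
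Thus $\mathcal A$ contributes $O(r^\e Q^3T^{5/6})=O(r^\e T^{23/24})$. Altogether, $\|\TT\mu\|^2\ll r^\e T^{1-\beta/12}$. By H\"older's inequality, \eqref{eqn:threehalves}, and Lemma \ref{lem:L4},
\[\int\mu^2\leq\Bigl(\int\mu^{\frac32}\Bigr)^{\frac45}\Bigl(\int\mu^4\Bigr)^{\frac15}\ll r^\e T^{\frac25-\frac\beta{30}+\frac35}.\qedhere\]
\end{proof}

\subsection{Comparison with the Microlocal Lift}

Fix a smooth function $w:\R\to[0,1]$ that equals $1$ on $[-2,2]$ and is supported in $[-3,3]$.

\begin{proof}[Proof of Theorem \ref{thm:middle}]
Put $\kappa=c_0/6$ and $c=\kappa/6$. For an integer $1\leq H\leq T$, let
\[v\coloneqq\frac1H\sum_{0\leq m<H}\Phi_m,\qquad u\coloneqq\sum_k w(k/T)\Phi_k.\]
Then $H^{1/2}v$ and $(3T)^{-1/2}u$ are flat. For $|d|\leq T$, the component of $v\ol u$ of weight $-2d$ is $H^{-1}\sum_{0\leq m<H}b_{m,d}$. By \eqref{eqn:rec},
\[\|P_T(b_{m+1,d}-b_{m,d})\|=\frac{\|P_T(Rb_{m,d+1}+d\,b_{m,d})\|}{|\frac12+m+ir|}\ll\frac Tr\left(\|b_{m,d+1}\|+\|b_{m,d}\|\right).\]
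We telescope in $m$, sum over $d$, and use \eqref{eqn:square}. This gives
\[\|P_T(\omega_j-v\ol u)\|^2\ll\frac{HT^2}{r^2}\int_X\sum_{|m|\leq H}|\Phi_m|^2\sum_{|k|\leq3T}|\Phi_k|^2\dd\omega\ll r^\e\frac{H^2T^3}{r^2},\]
and therefore
\begin{equation}
\label{eqn:compare}
\EE(T)\ll\|P_T(v\ol u)\|^2+r^\e T(HT/r)^2.
\end{equation}

\emph{The range $T\leq r^{1/2-c}$.} Take $H=\lfloor T\rfloor$. Theorem \ref{thm:flat} and \eqref{eqn:compare} give
\[\EE(T)\ll r^\e T\left(T^{-c_0}+T^4r^{-2}\right)\ll r^\e T^{1-c}.\]

\emph{The range $T_0\leq T\leq r$, where $T_0\coloneqq r^{1-1/(2+2\kappa)}$.} Put
\[U=r/T,\qquad H=\lfloor U^{1-\kappa}\rfloor,\qquad V=U^{1+\kappa},\]
so that $H\leq V\leq r^{1/2}\leq T$. The component of $|u|^2$ of weight $-2d$ is $f_d=\sum_m z(m)b_{m,d}$, where $z(m)=w(m/T)w((m+d)/T)$. The function $|v|^2$ has components only for $|d|<H$, and each has norm $O(r^\e/H)$ by \eqref{eqn:square}. Hence
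\begin{equation}
\label{eqn:dual}
\|v\ol u\|^2=\Bigl\langle|v|^2,\sum_{|d|<H}f_d\Bigr\rangle\ll\frac{r^\e}{\sqrt H}\Bigl(\|P_V|u|^2\|+V^{-2}\Bigl\|\sum_{|d|<H}Df_d\Bigr\|\Bigr).
\end{equation}
Theorem \ref{thm:flat} gives $\|P_V|u|^2\|\ll r^\e TV^{(1-c_0)/2}$.

The function $z$ is supported on $|m|\ll T$ and satisfies $z^{(i)}\ll_iT^{-i}$. Summation by parts in \eqref{eqn:rec} shows that $Rf_d=\sum_m\widetilde z(m)b_{m,d-1}$, where
\[\widetilde z(m)=\left(m-\tfrac12+ir\right)(z(m-1)-z(m))-d\,z(m).\]
As $|d|\leq U$, the function $\widetilde z/U$ has the same two properties as $z$. The same holds for $L$. Applying this twice gives $|Df_d|\ll U^2\sum_{|k|\ll T}|\Phi_k|^2$, so that $\|Df_d\|\ll r^\e U^2T$. By the orthogonality of distinct weights, \eqref{eqn:compare} and \eqref{eqn:dual} now give
\[\EE(T)\ll r^\e T\left(H^{-\frac12}V^{\frac{1-c_0}2}+(U/V)^2+(H/U)^2\right)\ll r^\e TU^{-2\kappa}.\]

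\emph{The range $r^{1/2-c}\leq T\leq T_0$.} By monotonicity and the previous case,
\[\EE(T)\leq\EE(T_0)\ll r^{\frac1{2+2\kappa}+\e}\leq r^{\frac12-2c+\e}\leq r^\e T^{1-c}.\qedhere\]
\end{proof}

\section{High Frequency Computation}

For $t,\tau>0$, define
\[Z(t)\coloneqq\sum_{k\in\Z}\langle e^{-tD}b_{0,k},b_{0,k}\rangle,\qquad\Theta(\tau)\coloneqq\frac1{2\pi}\int_\R\int_{-\pi}^\pi e^{-\tau q(x,\alpha)}\dd\alpha\dd x.\]
We have that $Z(t)\geq1$ and $\Theta(\tau)\asymp\min(\tau^{-1/2},\tau^{-1})$.

\begin{theorem}
\label{thm:high}
Assume \eqref{eqn:hyp}, and let $\gamma\coloneqq\delta/(8A+16)$. For $r^{-2-2\gamma}\leq t\leq r^{-2+2\gamma}$, we have that
\[Z(t)=r\,\Theta(r^2t)+O(r^{1-2\gamma+\e}).\]
\end{theorem}

\begin{proof}
Let $K=r^{1+2\gamma}$ and $w_k=w(k/K)$. The $k$-th term of $Z(t)$ is at most $e^{-tk^2}\|b_{0,k}\|^2$, and $tK^2\geq r^{2\gamma}$. By \eqref{eqn:trivial}, inserting the weights $w_k$ costs $O(1)$. Thus
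\begin{equation}
\label{eqn:ZAB}
Z(t)=\int_G h_t(g)\langle A_g,B_g\rangle\dd g+O(1),
\end{equation}
where
\[A_g(x)\coloneqq\Phi_0(xg)\ol{\Phi_0(x)},\qquad B_g(x)\coloneqq\sum_k w_k\Phi_k(xg)\ol{\Phi_k(x)}.\]
Here $\|A_g\|\leq\|\ph\|_4^2\ll r^\e$. We show that $B_g$ is close to its mean.

We first bound its derivatives. For $Y\in\{R,L,\partial_\theta\}$, put $Y'=\Ad(g^{-1})Y-Y$. Then
\[YB_g(x)=\sum_k w_k(Y'\Phi_k)(xg)\ol{\Phi_k(x)}+\sum_k w_k\left((Y\Phi_k)(xg)\ol{\Phi_k(x)}+\Phi_k(xg)(Y\ol{\Phi_k})(x)\right).\]
The second sum vanishes for $Y=\partial_\theta$. For $Y=R$ and $Y=L$ respectively, \eqref{eqn:ladder} shows that it equals
\[\sum_k(w_k-w_{k\pm1})\left(\tfrac12\pm k+ir\right)\Phi_{k\pm1}(xg)\ol{\Phi_k(x)}.\]
These coefficients are $O(1)$, since $K\geq r$. The first sum is a combination of the products $\Phi_l(xg)\ol{\Phi_k(x)}$ with $|l-k|\leq1$ and $|k|\leq3K$, with coefficients $O(K\|Y'\|)$. Moreover, $\|Y'\|\ll|g|e^{O(|g|)}$. Hence \eqref{eqn:square} and \eqref{eqn:gauss} give, for $H\geq1$,
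\[\int_G h_t(g)\|(1-P_H)B_g\|\dd g\leq\frac1H\int_G h_t(g)\|D^{\frac12}B_g\|\dd g\ll\frac{r^\e K(1+K\sqrt t)}H\ll\frac{Kr^{3\gamma+\e}}H.\]

Next, $\Phi_k(xg)\ol{\Phi_k(x)}=\sum_d\langle\pi(g)\Phi_k,\Phi_{k+d}\rangle\,\ol{b_{k,d}(x)}$. The summands have distinct weights, and the coefficients have modulus at most $1$. By Lemma \ref{lem:bessel} and \eqref{eqn:hyp}, for $H\leq r$,
\[\|P_H^0B_g\|\leq\sum_{|k|\leq3K}\Bigl(\sum_d\|P_H^0b_{k,d}\|^2\Bigr)^{\frac12}\ll Kr^{-2\delta+\e}H^{A+\frac32}.\]
With $H=r^{7\gamma}$, both bounds are $O(r^{1-2\gamma+\e})$. Replacing $B_g$ by its mean in \eqref{eqn:ZAB}, we obtain
\[Z(t)=\sum_k w_k\int_G h_t(g)\langle\pi(g)\Phi_0,\Phi_0\rangle\ol{\langle\pi(g)\Phi_k,\Phi_k\rangle}\dd g+O(r^{1-2\gamma+\e}).\]

We have that $tK^2\leq r^{6\gamma}$. By Lemma \ref{lem:model}, the last sum therefore equals
\[\sum_k\frac{w_k}{2\pi}\int_{-\pi}^\pi e^{-tr^2q(k/r,\alpha)}\dd\alpha+O(r^{18\gamma}),\]
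and this error is admissible as $\gamma\leq\frac1{64}$. Since $q(x,\alpha)\geq x^2$, removing the weights $w_k$ costs $O(1)$. Since $q(x,\alpha)$ increases with $|x|$, replacing the sum by an integral also costs $O(1)$. That integral is $r\,\Theta(r^2t)$.
\end{proof}

\section{Putting Everything Together}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By the spectral theorem and Euler's integral for the gamma function, for $s>0$,
\begin{equation}
\label{eqn:mellin}
\|\omega_j-\omega\|_{H^{-s}}^2=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}e^{-t}(Z(t)-1)\dd t,\qquad C_s=\frac1{\Gamma(s)}\int_0^\infty\tau^{s-1}\Theta(\tau)\dd\tau.
\end{equation}
Put $\xi=2s_0-1=2c\delta/(2A+3)$. We claim that for all $T\geq1$,
\begin{equation}
\label{eqn:allT}
\EE(T)-1\ll r^\e T(T/r)^\xi.
\end{equation}
For $T\leq r^{2\delta/(2A+3)}$, the left-hand side is $O(r^{-2\delta+\e})$ by \eqref{eqn:hyp} and \eqref{eqn:low}. For $r^{2\delta/(2A+3)}\leq T\leq r$, we use Theorem \ref{thm:middle} and the inequality $T^{-c}\leq r^{-\xi}$. For $T\geq r$, we use \eqref{eqn:trivial}. This proves the claim. Summing \eqref{eqn:trivial} and \eqref{eqn:allT} over dyadic $T$ gives
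\begin{equation}
\label{eqn:Zbounds}
Z(t)\ll r^\e\left(1+t^{-\frac12}\right),\qquad Z(t)-1\ll r^{-\xi+\e}\left(1+t^{-\frac{1+\xi}2}\right).
\end{equation}

Let $1<2s<1+\xi$, and split the first integral in \eqref{eqn:mellin} at $r^{-2-2\gamma}$ and $r^{-2+2\gamma}$. By \eqref{eqn:Zbounds}, the two outer ranges contribute
\[\ll r^{1-2s+\e}\left(r^{-\gamma(2s-1)}+r^{-\gamma(1+\xi-2s)}\right).\]
By Theorem \ref{thm:high}, the middle range contributes
\[r^{1-2s}\left(C_s+O\left(r^{-\gamma(2s-1)}+r^{-2\gamma(1-s)+\e}\right)\right).\]
Since $\lambda_j=r^2+\frac14$, this proves \eqref{eqn:main}.

For (1), we use the bound
\begin{equation}
\label{eqn:dyadic}
\|\omega_j-\omega\|_{H^{-s}}^2\ll\sum_{T=1,2,4,\ldots}T^{-2s}(\EE(T)-1).
\end{equation}
We insert \eqref{eqn:hyp} and \eqref{eqn:low} for $T\leq r$, and \eqref{eqn:trivial} for $T>r$. When $s\geq A+\frac32$, the result is $O(r^{-4\delta+\e})$.

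For (2), the integrand in \eqref{eqn:mellin} is nonnegative. Theorem \ref{thm:high} thus gives, for every $N>1$,
\[\liminf r^{2s-1}\|\omega_j-\omega\|_{H^{-s}}^2\geq\frac1{\Gamma(s)}\int_{1/N}^N\tau^{s-1}\Theta(\tau)\dd\tau.\]
The right-hand side is unbounded in $N$ when $s\leq\frac12$ or $s\geq1$.

For (3), the generalized Lindel\"of hypothesis implies \eqref{eqn:hyp}, and together with \eqref{eqn:low} it gives \eqref{eqn:allT} with $\xi=1$. The proof of \eqref{eqn:main} then applies for all $\frac12<s<1$. The bound for $s=1$ follows from \eqref{eqn:dyadic}, using \eqref{eqn:allT} for $T\leq r$ and \eqref{eqn:trivial} for $T>r$.
\end{proof}

\begin{remark}
\label{rem:converse}
The hypotheses entered only through \eqref{eqn:hyp}, and a bound of that shape is necessary. Take $m=0$ in \eqref{eqn:WI}, with $d=0$ in the Maa\ss{} and Eisenstein cases and $d=\ell$ in the holomorphic case. The archimedean integral is then a single quotient of gamma functions \cite[Appendix A]{BHMWW24}. By Stirling's formula, its squared modulus is $\gg r^{-1}(1+|t_\sigma|)^{-1}$ for $|t_\sigma|\leq r^{1/2}$. Hence
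\[\MM(T)\ll rT^{2s+1}\|\omega_j-\omega\|_{H^{-s}}^2\qquad(1\leq T\leq r^{\frac12}).\]
Larger $T$ are covered by convexity. A power saving in any one space $H^{-s}$ therefore implies \eqref{eqn:hyp} for some $\delta$ and $A$. It is thus equivalent to the validity of \eqref{eqn:main} for all $s>\frac12$ close enough to $\frac12$.
\end{remark}

It remains to prove Theorem \ref{thm:uncond}. Zero density estimates have been used to obtain subconvexity, and hence effective QUE, for almost all forms; see \cite{HT24b}. We follow this method. By \cite[Theorem 1.1]{HT24a}, there is an absolute constant $B$ with the following property. Let $\Pi'$ be a unitary cuspidal representation of $\GL_1$ or $\GL_2$ of analytic conductor $C'$, and let $0<\kappa<1$. As $\Pi$ runs over the cuspidal representations of $\mathrm{PGL}_3$ of conductor at most $C$, the functions $L(z,\Pi\otimes\Pi')$ have in total $O_\kappa((CC'N)^{B\kappa})$ zeros with $\Re z\geq1-\kappa$ and $|\Im z|\leq N$.

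\begin{proof}[Proof of Theorem \ref{thm:uncond}]
(1) Fix a small $\kappa>0$. For each dyadic $N$, discard a form with $N\leq r_j<2N$ if $L(z,\ad\ph_j)$, or $L(z,\ad\ph_j\otimes\sigma)$ for some cuspidal $\sigma$ with $t_\sigma\leq N^\kappa$, has a zero with $\Re z\geq1-\kappa$ and $|\Im z|\leq N$. This discards $O_\kappa(N^{O(\kappa)})$ forms, which is acceptable for $\kappa$ small in terms of $\e$. Let $\FF$ consist of the remaining forms.

For $\ph_j\in\FF$, consider any one of these $L$-functions, and restrict to $|\Im z|\leq N/2$. Its logarithm is $O(1)$ for $\Re z\geq2$. It is $O_\kappa(\log N)$ for $\Re z\geq1-\frac34\kappa$ by the Borel--Carath\'eodory theorem, and hence $o(\log N)$ for $\Re z\geq1-\frac\kappa2$ by the three circles theorem. The functional equation and the Phragm\'en--Lindel\"of principle now bound the $L$-function at $\frac12+it$, for $|t|\leq N/4$, by $N^{o(1)}$ times its conductor to the power $(1-\kappa)/4$.

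This proves \eqref{eqn:sub1}--\eqref{eqn:sub3} with $\delta=\kappa/5$ and $A=2$ when $t_\sigma\leq N^\kappa$ and $|t|\leq N/4$. For larger $t_\sigma$ or $|t|$, the same bounds follow from convexity. Theorem \ref{thm:main} therefore applies to $\FF$.

(2) Let $s>\frac12$. We may assume that $s\leq1$. By \eqref{eqn:trivial},
\[\|\omega_j\|_{H^{-s}}^2\leq\sum_d(1+d^2)^{-s}\|b_{0,d}\|^2\ll\|\ph_j\|_4^4,\]
which is bounded because $\|\ph_j\|_4^4\to3$ \cite[Theorem 1.1]{Zhu26}. By \cite{Lin06,Sou10}, we have that $\omega_j(a)\to\omega(a)$ for $\mathrm{SO}(2)$-finite $a\in C_c^\infty(X)$. These functions are dense in $H^s$, so the convergence holds on all of $H^s$.

Now let $s\leq\frac12$. By Theorem \ref{thm:main}(2), the norms $\|\omega_j-\omega\|_{H^{-s}}$ tend to infinity along the infinite set $\FF$ constructed above. By the uniform boundedness principle, the $\omega_j$ cannot be continuous functionals that converge at every point of $H^s$.
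\end{proof}

\appendix

\section{Archimedean Computations}

\subsection{Legendre Functions}
\label{sec:legendre}

\begin{proof}[Proof of Lemma \ref{lem:polar}]
Put $p_k(u)=\langle\pi(a(e^u))\Phi_0,\Phi_k\rangle$ for $u>0$. Parseval's identity in $\theta$ gives
\begin{equation}
\label{eqn:polar}
\frac1\pi\int_0^\pi|\mathfrak l(\pi(k_\theta a(e^u))\Phi_0)|^2\dd\theta=\sum_k|p_k(u)|^2|\mathfrak l(\Phi_k)|^2.
\end{equation}
Up to a constant of modulus one,
\[p_k(u)=\frac{\Gamma(\frac12+|k|+ir)}{\Gamma(\frac12+ir)}P_{-\frac12+ir}^{-|k|}(\cosh u).\]
By Legendre's equation, $\psi(u)\coloneqq\sqrt{\sinh u}\,p_k(u)$ satisfies
\[\psi''+Q\psi=0,\qquad Q(u)=r^2-\frac{k^2-\frac14}{\sinh^2u}.\]
The classical expansion of the Legendre function at infinity, which may be differentiated, gives
\[\psi(u)=c_+e^{iru}+c_-e^{-iru}+o(1),\qquad|c_\pm|^2=\frac1{2\pi}\Bigl|\frac{\Gamma(ir)}{\Gamma(\frac12+ir)}\Bigr|^2\asymp\frac1r.\]
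Thus $E\coloneqq|\psi'|^2+Q|\psi|^2$ tends to a limit of size $\asymp r$.

Let $|k|\leq K$. Where $r\sinh u\geq2K$, the function $Q$ is monotone and lies between $\frac34r^2$ and $\frac54r^2$. Since $|E'|=|Q'||\psi|^2\leq|Q'|E/Q$, it follows that $E\asymp r$ throughout this region. On any interval of length $\asymp1/r$ in the region, Sobolev's inequality bounds $E/r^2$ by a constant times the mean of $|\psi|^2+r^{-4}|\psi''|^2\asymp|\psi|^2$. So the mean of $|\psi|^2$ on such an interval is $\gg1/r$.

The interval $J\coloneqq\{u:2K\leq r\sinh u\leq4K\}$ has length $\gg1/r$. Hence the mean of $|p_k|^2$ over $J$ is $\gg1/K$. Averaging \eqref{eqn:polar} over $J$ proves the lemma, with $\nu_K$ the distribution of $k_\theta a(e^u)$ for uniformly distributed $\theta$ and $u\in J$.
\end{proof}

\subsection{An Integral of Matrix Coefficients}

\begin{lemma}
\label{lem:model}
For $K\geq r$, $|k|\leq3K$, and $t>0$, we have that
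\[\int_G h_t(g)\langle\pi(g)\Phi_0,\Phi_0\rangle\ol{\langle\pi(g)\Phi_k,\Phi_k\rangle}\dd g=\frac1{2\pi}\int_{-\pi}^\pi e^{-tr^2q(k/r,\alpha)}\dd\alpha+O\left(tK(1+tK^2)^2\right).\]
\end{lemma}

\begin{proof}
Let $D$ act on the unitary representation $\pi\otimes\ol\pi$, and put $v_m=\Phi_m\otimes\ol{\Phi_{m+k}}$. The left-hand side is $\langle e^{-tD}v_0,v_0\rangle$. By \eqref{eqn:D} and \eqref{eqn:ladder},
\[Dv_m=\left(2r^2+2k^2+\tfrac12+2m(m+k)\right)v_m-z_mv_{m+1}-\ol{z_{m-1}}\,v_{m-1},\]
where $z_m=r^2+irk+(m+\frac12)(m+k+\frac12)$. Define
\[D_0v_m\coloneqq2(r^2+k^2)v_m-(r^2+irk)v_{m+1}-(r^2-irk)v_{m-1}.\]
Identify $v_m$ with $e^{im\alpha}$. Up to a translation in $\alpha$, the operator $D_0$ is then multiplication by $r^2q(k/r,\alpha)\geq0$. Thus $\langle e^{-tD_0}v_0,v_0\rangle$ is the stated main term.

The tridiagonal matrix $D-D_0$ has entries $O(K(1+m^2))$ in its $m$-th column. Differentiating $e^{-t'r^2q(k/r,\alpha)}$ twice in $\alpha$ therefore shows that
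\[\|(D-D_0)e^{-t'D_0}v_0\|\ll K(1+t'K^2)^2.\]
Since $D\geq0$, the lemma follows from Duhamel's formula
\[e^{-tD_0}v_0-e^{-tD}v_0=\int_0^t e^{-(t-t')D}(D-D_0)e^{-t'D_0}v_0\dd t'.\qedhere\]
\end{proof}

\end{document}
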